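# Random fields survive impurity repulsion in a frustrated magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsion between spinless impurities has been proposed as a way to remove the random fields that destroy stripe order in the square-lattice $J_1$-$J_2$ Ising model. We prove that, for almost all couplings at positive temperature, no finite-range repulsion achieves this, even with a hard core of arbitrary radius. Any two Gibbs states that differ on a spin-flip-even observable respond differently to some finite change of the impurities. An Imry-Ma argument then excludes conventional stripe and nematic phases. For nearest-neighbor exclusion we also compute an entropic random field explicitly. In the dilute limit, it makes the nematic order of every low-temperature Gibbs state exponentially small, although perfect stripes remain exact ground states.

***Introduction:*** When an ordered phase breaks a lattice symmetry, impurities can locally favor one of its equivalent states. They then act as random fields, which destroy the order in two dimensions [1,2]. It is natural to ask whether correlations between the impurities can prevent this.

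The standard setting for this question is the site-diluted Ising model on the square lattice,

$$H_\rho=-J_1\sum_{\langle kl\rangle}\rho_k\rho_lS_kS_l-J_2\sum_{\langle\langle kl\rangle\rangle}\rho_k\rho_lS_kS_l .\tag{1}$$

Here $S_k=\pm1$, the nearest-neighbor coupling is $J_1>0$, and the diagonal coupling is $J_2<0$. The quenched variable $\rho_k$ is $0$ at a vacancy and $1$ otherwise. For $g=|J_2|/J_1>1/2$, the clean model has four striped states at low temperature $T$.

Fernández [3] recognized that dilution generates random fields in such magnets. Kunwar, Sen, Vojta, and Narayanan [4] traced the fields to nearest-neighbor vacancy pairs. Their simulations, on lattices of up to $80^2$ sites, showed stripe order returning when these pairs are forbidden. This protection mechanism has since been invoked for Ising, Heisenberg, and XY magnets [5–7]. Following Ref. [8], notes in Refs. [4,7] allow for very weak fields of entropic origin, but do not establish them.

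The rigorous results known to us do not decide the matter. The general theorems [2,9] constrain only the observable conjugate to the disorder. A recent uniqueness theorem for a diluted lattice gas [10] uses independent vacancies and a monotonicity that frustration removes. Moreover, the loss of nematic order need not entail the loss of stripe order, as three-dimensional simulations illustrate [11].

Our results are as follows. For any finite-range repulsion and almost every $(g,T)$, the random fields do not vanish and there is no conventional stripe or nematic phase (Theorem 1). This needs neither low temperature nor weak dilution, and it includes uncorrelated vacancies. For nearest-neighbor exclusion, every $g>1/2$, and low $T$, we compute a residual field and bound the nematic order of all Gibbs states in the dilute limit (Theorem 2). The Supplemental Material contains the longer proofs.

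***States and order parameters:*** The vacancies are drawn from a Gibbs measure $\mathbb P$ of a lattice gas with positive fugacity and a finite-range, translation-invariant pair potential. The potential may take the value $+\infty$. We assume that $\mathbb P$ is translation invariant, mixing, and symmetric under $x\leftrightarrow y$, and we denote its density by $p$. Examples are independent vacancies and the hard-square gas in its uniqueness regime. The latter realizes the perfect anticorrelation of Ref. [4].

A *modification* $\rho'$ of $\rho$ differs from it at finitely many sites and respects the hard cores. We keep a decoupled dummy spin at each vacancy. An observable is *even* if it is invariant under $S\to-S$.

The stripe order parameters $\psi_x,\psi_y$ and the nematic order parameter $\eta$ are the infinite-volume spatial averages of

$$(-1)^{x_k}\rho_kS_k,\qquad(-1)^{y_k}\rho_kS_k,\qquad \eta_k=\tfrac12\rho_kS_k\,(\rho_{k+\hat x}S_{k+\hat x}-\rho_{k+\hat y}S_{k+\hat y}).$$

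Following Ref. [2], we require two covariance properties of a phase. A *covariant state* is a measurable assignment of a Gibbs state $\mu_\rho$ to almost every $\rho$. It commutes with the translations in $q\mathbb Z^2$ for some $q\ge1$, and it responds to modifications by reweighting:

$$\mu_{\rho'}(\,\cdot\,)=\frac{\mu_\rho(\,\cdot\;O_{\rho\rho'})}{\mu_\rho(O_{\rho\rho'})},\qquad O_{\rho\rho'}=e^{-(H_{\rho'}-H_\rho)/T}.\tag{2}$$

This is what we mean by a conventional phase. For example, suppose that almost surely exactly one pure state has a given value of $(\psi_x,\psi_y)$. That state is covariant, because reweighting and translations in $2\mathbb Z^2$ map pure states bijectively to pure states and preserve this value. The limit with fixed stripe boundary conditions is also covariant whenever it exists along all growing rectangles.

***Stripe phase:*** The random field between two Gibbs states $\mu,\mu'$ of $H_\rho$ is the difference of their free-energy responses to a modification. In units of $T$, it reads

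$$F(\rho,\rho')=\ln\mu(O_{\rho\rho'})-\ln\mu'(O_{\rho\rho'}).\tag{3}$$

**Theorem 1.** *Let $T>0$, and let $e^{J_1/T}$ and $e^{J_2/T}$ be algebraically independent over $\mathbb Q$.*

*(a) For almost every $\rho$, any two Gibbs states that differ on an even observable have $F(\rho,\rho')\ne0$ for some modification $\rho'$.*

*(b) Any two covariant states agree almost surely on even observables. In every covariant state, $\psi_x=\psi_y=\eta=0$ almost surely.*

The excluded parameters have measure zero, so a conventional stripe phase cannot fill any region of the $(g,T)$ plane. For irrational $g$, only countably many temperatures are excluded. Indeed, a nonzero integer polynomial in the two Boltzmann factors is then a nonzero exponential sum in $1/T$, which has finitely many real zeros.

Part (b) follows from part (a) and the following version of the Aizenman-Wehr argument, proved in Sec. S1.

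**Lemma 1.** *Let $F(\rho,\rho')$ be measurable, invariant under $q\mathbb Z^2$, and additive under successive modifications. Suppose that $|F|\le CL$ for modifications inside a square of side $L\ge1$. Then $F=0$ almost surely.*

For two covariant states, Eq. (2) makes the function (3) additive. The bound holds because only $O(L)$ bonds connect a square to its exterior. Hence $F=0$, and by part (a) the states agree on even observables.

Now fix a covariant state. Its order parameters exist by the ergodic theorem. The three even quantities

$$\eta,\qquad\psi_x^2-\psi_y^2,\qquad\psi_x\psi_y$$

are unchanged by finite changes of $(\rho,S)$ and by translations in $2\mathbb Z^2$. By mixing, an event defined through them has a $\mu_\rho$-probability independent of $\rho$. This probability must be $0$ or $1$. Otherwise, conditioning on the event and on its complement would give two covariant states that differ on an even observable.

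The three quantities are therefore constants, and the constants are the same in all covariant states. Reflecting the state in $x\leftrightarrow y$ reverses the first two, and translating it by $\hat x$ reverses the third. All three thus vanish, which proves (b).

***Random fields from distant impurities:*** We turn to part (a). Let $Q$ be a square, and call its boundary sites the *ring*. Let $W_{\rho'}(s)$ be the partition function of $Q$ with the occupied ring spins fixed to $s$.

**Lemma 2.** *Under the hypothesis of Theorem 1, almost every $\rho$ has arbitrarily large squares $Q$ centered at the origin with the following property. As $\rho'$ ranges over modifications in the interior of $Q$, the functions $W_{\rho'}$ span all even functions of $s$.*

Every Gibbs state satisfies $\mu(O_{\rho\rho'})=\mu(W_{\rho'}/W_\rho)$. If $F$ vanishes for all $\rho'$, Lemma 2 shows that $\mu$ and $\mu'$ agree on even functions of the ring. By the Gibbs property they agree on even observables inside $Q$. Since $Q$ is arbitrarily large, (a) follows.

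Lemma 2 is the main new ingredient, and it is proved in Sec. S2. It is an analogue of the injectivity property of tensor-network states [12], with the vacancies in the role of physical indices. The difficulty is that the vacancies we add must stay far apart.

***Entropic field and dilute limit:*** We now forbid nearest-neighbor vacancy pairs, take $g>1/2$, and put $\delta=2|J_2|-J_1>0$. Let $t_1,\dots,t_4$ be the values of $\rho S$ around a plaquette. The plaquette contributes

$$-\tfrac12J_1(t_1+t_3)(t_2+t_4)+|J_2|(t_1t_3+t_2t_4)$$

to the energy. At least one of its diagonals is fully occupied. The first term is therefore at most $J_1$ in modulus per diagonal bond with parallel spins. Summing over plaquettes gives

$$H_\rho(S)-H_\rho(\text{stripes})\ge\delta\times(\text{number of parallel diagonal bonds}).\tag{4}$$

All four stripe patterns are thus ground states, with equal energy on every plaquette and $|\eta|=1-2p$. At $T=0$, the protection found in Ref. [4] is exact.

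For small $T>0$, let $\mu_{\rm hor}$ and $\mu_{\rm ver}$ be the clean states with horizontal and vertical stripes, symmetrized under spin flip. Let $h$ be the field (3) between them for creating three vacancies at

$$(-1,0),\quad(1,1),\quad(1,-1).\tag{5}$$

Define the spontaneous nematic order $\eta^*(p,T)$ by adding $-\epsilon\sum_k\eta_k$ to (1) and taking minus the derivative of the quenched free energy density at $\epsilon=0^+$. By convexity and reflection symmetry, $\eta^*$ bounds $|\eta|$ in every Gibbs state.

**Theorem 2.** *For every $g>1/2$, we have $h=(1+o(1))\,e^{-2\delta/T}$ as $T\to0$. For hard-square vacancies and every sufficiently small $T>0$,*

$$\limsup_{p\to0^+}\eta^*(p,T)\le h^2/30\le e^{-4\delta/T}.\tag{6}$$

The proof is in Sec. S3. The clean value $\eta^*(0,T)$ is close to $1$, so the nematic order collapses discontinuously at $p=0$. This result needs no covariance assumption, and it includes the value $g=1$ simulated in Ref. [4].

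***Conclusions:*** Nearest-neighbor exclusion removes the random fields at zero temperature. At almost all couplings with $T>0$, no finite-range repulsion removes them, and no conventional stripe or nematic phase exists. This suggests that the transition observed in Ref. [4] is a crossover, seen in samples smaller than the domains. Ferromagnetic order is not excluded, since its two states agree on even observables.

Our results have three limitations. Theorem 1(b) does not address glassy states that admit no covariant selection. Theorem 1 omits a null set of couplings, which contains the lines of rational $g$. Theorem 2 has neither restriction, but it is asymptotic in $p$. Determining the domain size remains open.

---

# Supplemental Material

## S1. Imry-Ma argument for repelling impurities

Here we prove Lemma 1. Let $\Delta_z$ be the value of $F$ for changing site $z$ from occupied to vacant, with $\Delta_z=0$ if the hard cores forbid this. It is a bounded function of $\rho$ away from $z$. Every modification is a sequence of allowed single-site changes, so it suffices to show that $\Delta_z=0$.

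Suppose this fails at some site $z_0$. Then there is a local function $v_{z_0}$ of the other sites with $|v_{z_0}|\le1$ and

$$b=\mathbb E[v_{z_0}\Delta_{z_0}]>0.$$

We may take $v_{z_0}=0$ when a vacancy at $z_0$ is forbidden. Let $v_z$ denote its translates.

Choose a multiple $M$ of $q$ larger than the ranges of $v$ and of the potential. Let $\Lambda$ be an $L\times L$ block of $z_0+M\mathbb Z^2$. Given $\rho$ outside $\Lambda$, the $v_z$ with $z\in\Lambda$ are fixed and the sites of $\Lambda$ are independent. Where $v_z\neq0$, their vacancy probabilities lie in $[c,1-c]$ for a constant $c>0$.

Define $\mathbb P_\theta$ by adding $\theta v_z/L$ to these probabilities, for $0\le\theta\le\Theta$ and large $L$. Let $\rho^0$ be $\rho$ with $\Lambda$ filled. Additivity gives

$$\frac{d}{d\theta}\,\mathbb E_\theta\frac{F(\rho^0,\rho)}{L}=\mathbb E_\theta\,\frac1{L^2}\sum_{z\in\Lambda}v_z\Delta_z .$$

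The spatial average on the right tends to $b$ in $L^2(\mathbb P)$ by the ergodic theorem. The density $d\mathbb P_\theta/d\mathbb P$ has second moment at most $e^{\Theta^2/c^2}$. By the Cauchy-Schwarz inequality, the right side therefore tends to $b$ uniformly in $\theta$.

Integrating gives $b\Theta\le2CM$. This is false for large $\Theta$. ∎

## S2. Boundary partition functions

We prove Lemma 2. Put $K_1=J_1/T$ and $K_2=J_2/T$. The minors of the matrix $W_{\rho'}(s)$ are Laurent polynomials in $e^{K_1},e^{K_2}$ with integer coefficients. It therefore suffices to prove spanning at one *complex* value of the couplings. We take

$$K_2=\mathrm i\pi/4,\qquad K_1\text{ small and nonzero}.$$

At $K_1=0$, the sublattices $A$ ($x+y$ even) and $B$ decouple. At this value of $K_2$, spin sums reduce to linear algebra mod 2, which can be solved by following curves in the plane. This is the classical relation between the bicycle space of a planar graph and its left-right paths [13].

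We construct a sparse pattern in which optional vacancies measure products of two spins. These measurements generate all functions even on each sublattice. Six further vacancies then give, to first order in $K_1$, all functions odd on each sublattice.

We use coordinates in which $Q=[0,N]^2$, with $N$ even. Distances are in the maximum norm, and $R\ge4$ is an integer exceeding the range of the potential. Nonzero constant factors in $W$ are dropped.

### S2.1 The vacancy pattern

**Cones.** A *cone* of depth $t$ on the bottom side has $t+1-y$ vacancies in each row $y=0,\dots,t$, all on one sublattice. The rows interlace: exactly one vacancy of row $y+1$ lies horizontally between any two consecutive vacancies of row $y$. All $x$ coordinates differ by at least $R$. To obtain a cone, choose distinct interlacing real numbers, dilate them, and round to the required parity.

**Stations.** Assign parities $(\alpha_m,\beta_m)\in\{0,1\}^2$ to labels $m=1,\dots,8$, using each pair twice. A *station* is a fixed sequence of cones, at least $10R$ apart, arranged as follows.

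- For each $m$ it contains a *triple* of consecutive cones of depth $\beta_m$, whose tips have $x\equiv\alpha_m$ mod 2. These tips are called *anchors*.
- Before, between, and after the triples, it contains two cones of depth $R$, one on each sublattice.

A station is placed on the bottom side by an even translation, together with its mirror image on the top side. Stations on the left and right sides are defined by exchanging $x\leftrightarrow y$ and $\alpha\leftrightarrow\beta$.

We cannot alter the ring, so $\rho$ must supply the outermost rows of the cones. Call a position *available* if, within distance $R$ of the two stretches of ring covered by the station, the vacancies of $\rho$ on or outside the ring are exactly those of the station. Conditionally on the configuration outside two bounded windows, this has probability bounded below. The probability that some interval of length $N^{1/3}$ has no available position is thus at most $CNe^{-cN^{1/3}}$, which is summable.

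By the same conditional bound, infinitely many centered squares almost surely have no vacancy within $10R$ of a corner. Take a large such square. In each direction we can place of order $N^{2/3}$ stations at available positions, separated from each other and from the corners by gaps of order $N^{1/3}$. Let $I$ and $I'$ be the middle gaps in the $x$ and $y$ directions.

**Base pattern.** Fill the interior of $Q$, and then create the following vacancies.

1. The interior vacancies of all stations.
2. For each $m$, a *grid*. Its columns pass through the bottom anchors with label $m$, and its rows pass through the left anchors with label $m$. Every crossing is vacant. The crossings and anchors have parity $(\alpha_m,\beta_m)$ and form the corners of rectangular *cells*.
3. For each grid, a *breaker*. This is a vacancy of the grid's parity, with $x\in I$, on the top side of the cell containing $I\times I'$.
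4. For each sublattice, a *cross* of vacancies on that sublattice, with center $(x_0,y_0)\in I\times I'$. The column $x_0$ and the grid columns of this sublattice divide $Q$ into vertical *strips*. Row $y_0$ receives one further vacancy in each strip. Likewise, column $x_0$ receives one in each horizontal strip.

We also reserve a square $D\subset I\times I'$ of side $10R$. A second version of the base pattern has six more vacancies in $D$, called the *hexagon*. Relative to an $A$ site at the center of $D$, they are

$$(0,0),\ (4R,0),\ (4R,2R),\ (2R-1,2R-1),\ (2R,4R),\ (0,4R).\tag{S1}$$

Keep the $x$ ranges of the cross centers, the breakers, and $D$ at least $10R$ from each other and from the ends of $I$. Do the same in $I'$ for the $y$ ranges of the centers and $D$. Along its arm, keep each noncentral cross vacancy at least $3R$ from these ranges, from all grid rows or columns, and from the ring.

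**Strands.** Fix one sublattice, and count only its vacancies and grids. The horizontal nearest-neighbor bonds are strung along the vertical lines $x\in\mathbb Z+\frac12$, and the vertical bonds along horizontal lines. Deleting the bonds that touch a vacancy breaks these lines into *pieces*.

In a plaquette with a vacant corner, the two remaining sides end one horizontal and one vertical piece. Join these two pieces. We call the resulting curves *strands*. There are four kinds of lines:

- *Rim lines* are within $R+1$ of a parallel side of $Q$.
- *Grid lines* are adjacent to a grid row or column.
- *Cross lines* are $x=x_0\pm\frac12$ and $y=y_0\pm\frac12$.
- *Free lines* are all the others.

A *loop* will mean either a closed strand running just inside a cell or the L-shaped closed strand that turns at the six vacancies (S1). Because of the breakers, no cell loop encloses $D$.

**Probes.** Suppose the lines $x=z\pm\frac12$ are both free. Of the two grids on this sublattice with $\alpha_m\equiv z$, choose one whose triples span intervals at distance at least $R$ from $z$.

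Each left station then supplies a *domino*: the two cells of this grid that meet column $z$ and lie between the three rows of the triple. The site of column $z$ on their common side is a possible *probe*. Choose two probes for $z$, one in the top third of the stations and one in the bottom third. Both cells of each chosen domino carry loops. Proceed likewise for horizontal lines, and for both sublattices.

We impose two rules. First, no domino is used twice. Second, number the stations in each direction. If the station nearest to $z$ has number $r$ and the domino lies in station $r'$, we require $r+r'$ to be even for vertical lines and odd for horizontal lines. This keeps probes of the two orientations apart. The rules can be met because $O(N^{1/3})$ values of $z$ compete for of order $N^{2/3}$ dominoes.

Our modifications are the two base patterns with any subset of the probes made vacant. Each interior vacancy is at distance at least $R$ from every other vacancy, so the hard cores are respected.

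### S2.2 Solving the parity constraints

Let $a,a'$ be the diagonal neighbors of a probe in one cell of its domino, and $b,b'$ those in the other. Let $u$ be a $\mathbb Z_2$-valued function on the occupied sites of one sublattice in $Q$. Write $n_k$ for the number of diagonal bonds at $k$ across which $u$ changes.

**Lemma 3.** *Assume that $u_a=u_{a'}$ at every probe.*

*(a) If $n_k$ is even at all interior sites, then $u$ is a constant plus a sum of indicator functions of insides of loops.*

*(b) On $B$, the interior sites with odd $n_k$ cannot be exactly two sites of $D$.*

*Proof.* Regard $u_k+u_{k'}$ as a current mod 2 on the diagonal bonds, with zero current on missing bonds. In case (a) it is conserved at interior sites, so it has a stream function on the other sublattice. Thus $u$ extends to a function $\phi$ such that, in each plaquette with diagonal $kk'$ on our sublattice and other diagonal $ll'$,

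$$\phi_l+\phi_{l'}=\begin{cases}\phi_k+\phi_{k'}&\text{if $k$ and $k'$ are occupied,}\\0&\text{otherwise.}\end{cases}\tag{S2}$$

Color each undeleted nearest-neighbor bond by the sum of $\phi$ at its ends. Equation (S2) says precisely that the color is constant along strands.

In case (b), first add a unit current along a simple path in $D$ joining the two odd sites. The color along a strand then changes exactly in the plaquettes of this path.

*Step 1: a common color.* Each free vertical line has a piece that crosses the top third of the stations and a piece that crosses the bottom third, possibly the same one. Call these pieces, and their horizontal analogues, *main*. We read their colors in these outer thirds.

The probe conditions give all upper main pieces of a strip one color, and likewise all lower ones. The two colors agree, because some line of the strip runs between the two thirds without meeting a vacancy or $D$.

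Between consecutive noncentral vacancies of row $y_0$, the line $y=y_0+\frac12$ joins main pieces of neighboring strips. So all strips left of $x_0$ share a color, as do all strips to its right. The same holds above and below $y_0$. The four strands turning at the center of the cross join each of the two vertical classes to each of the two horizontal ones. Hence all main pieces have a common color.

This step used no plaquette of $D$. In case (b), take a line separating the two odd sites. It meets no $B$ vacancy between the outer thirds and crosses the added path an odd number of times. Its color then differs in the two thirds, a contradiction. This proves (b).

*Step 2: the remaining pieces.* We show that in case (a) every strand is a loop or contains a main piece.

*Cross lines.* Every piece has an end at a noncentral cross vacancy, where it joins a main piece.

*Free lines.* Ten pieces run between two hexagon vacancies. Six form the L-shaped loop, and the other four turn into main pieces. Any other piece that is not main lies next to a side, say the bottom. Its upper end is at a cone vacancy in some row $t+1$. By interlacing, the strand runs from there to a row-$t$ vacancy of the same cone and turns upward on a free line. The new piece ends at a greater height. Repeating this step, we reach a main piece.

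*Rim lines.* The line $y=t+\frac12$, with $0\le t\le R$, is interrupted by the vacancies in rows $t$ and $t+1$. If a piece ends at a row-$t$ vacancy that is not an anchor, it turns onto a free line or a cross line, and we are done. If it ends at a row-$(t+1)$ vacancy, interlacing makes its other end of the preceding kind.

Otherwise, each end is a row-$t$ anchor or lies on the ring. The cones of depth $R$ separate the triples from each other and from the corners. Both ends are therefore anchors of one triple, and the piece belongs to a cell loop. The other three sides are treated in the same way.

*Grid lines.* A strand following grid lines either closes around a cell or reaches a breaker or an anchor. There it turns onto a free line or a rim line.

*Step 3: removing the loops.* The indicator of the inside of a loop satisfies (S2). Adding it to $\phi$ changes the color of that loop only. We can thus make all colors equal. Then $u$ agrees across every diagonal bond. The occupied sublattice is connected, because interior vacancies are isolated and the corners are clean. So $u$ is now constant. ∎

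### S2.3 Probes as measurements

Let $w(S)$ be the Boltzmann weight of a base pattern at $K_1=0$, $K_2=\mathrm i\pi/4$. It has modulus one. Write $S^u_k=(-1)^{u_k}S_k$. If $u$ changes across $c(u)$ diagonal bonds, then

$$w(S^u)=(-\mathrm i)^{c(u)}\prod_kS_k^{n_k}\;w(S).\tag{S3}$$

Let $u$ flip the spins inside a loop, on the sublattice of that loop. Summing (S2) around a site shows that every $n_k$ is even. This includes ring sites, since the indicator vanishes on the ring.

The number $c(u)$ counts the plaquettes in which the loop runs straight. A cell has even side lengths, so the length of its loop is divisible by four. The loop has four corners, which gives $c\equiv0$ mod 4. The L-shaped loop has length $16R-4$ and six corners, which gives $c\equiv2$ mod 4. Therefore **flipping the inside of a cell loop preserves $w$, while flipping the inside of the L-shaped loop reverses its sign.**

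Let $E$ be the set of occupied $A$ sites inside the L-shaped loop. The sign reversal persists when probes are vacant. With the hexagon present, $W$ consequently vanishes at $K_1=0$. At first order in $K_1$, only nearest-neighbor bonds with an end in $E$ survive the flip. Thus $W/K_1$ converges to the partition function at $K_1=0$ with the insertion

$$f=\sum_{j\in B}f_j,\qquad f_j=S_j\sum_{k\in E,\ k\text{ nearest neighbor of }j}S_k .\tag{S4}$$

For the pattern without the hexagon, we use $W$ itself and put $f=1$.

Making a probe $z$ vacant multiplies $w$ by

$$\exp[-K_2S_z(S_a+S_{a'}+S_b+S_{b'})].$$

Flipping either cell of its domino preserves $w$ and $f$. It also preserves the factors of all other probes, because the four plaquettes around a probe meet only the loops of its own domino. Averaging over the two flips replaces the factor by

$$\tfrac14(1-S_aS_{a'})(1-S_bS_{b'}).$$

The sum over $S_z$ gives $2\cos[\frac\pi4(S_a+S_{a'}+S_b+S_{b'})]$, which vanishes unless $S_aS_{a'}=S_bS_{b'}$. The vacancy is therefore equivalent to inserting $(1-S_aS_{a'})/2$.

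It follows that the limiting partition functions have the same span as

$$V^f_Z(s)=\sum_{\text{interior spins}}w\,f\prod_{z\in Z}S_{a(z)}S_{a'(z)},$$

where $Z$ ranges over all subsets of the probes.

### S2.4 The rank

The span of the $V_Z^f$ is the range of the positive semidefinite matrix $\Phi^{f,f}$, where

$$\Phi^{f,f'}(s,s')=\sum_ZV_Z^f(s)\overline{V_Z^{f'}(s')}\;\propto\;\sum_{u}\sum_S(wf)(S)\,\overline{(wf')(S^u)}.\tag{S5}$$

Here $u$ is defined on both sublattices, and $S$ and $S^u$ equal $s$ and $s'$ on the ring. The sum over $Z$ has imposed $u_a=u_{a'}$ at every probe. Let $X_A$ and $X_B$ flip the ring spins of the respective sublattices.

First take $f=1$, without the hexagon. By (S3), the sum over interior spins removes every $u$ that has an odd $n_k$ at an interior site. By Lemma 3(a), each remaining $u$ is composed of cell flips and flips of whole sublattices. All of these preserve $w$, and cell flips do not touch the ring. The remaining $u$ form a group that contains both sublattice flips. Hence $\Phi^{1,1}$ is a positive multiple of $(1+X_A)(1+X_B)$.

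Next take the hexagon, with $f$ from (S4). For $j\ne j'$, a contribution to $\Phi^{f_j,f_{j'}}$ requires the odd interior sites on $B$ to be exactly $j$ and $j'$. Lemma 3(b) excludes this. For any $j_0$, we obtain

$$\Phi^{f,f}=\sum_j\Phi^{f_j,f_j}\ \ge\ \Phi^{f_{j_0},f_{j_0}}.$$

Choose $j_0=(1,0)$ in the coordinates of (S1). Its only neighbor in $E$ is $(1,1)$, so $f_{j_0}$ is a single product of two spins. The interior sum again forces even $n_k$ at all interior sites.

The product $wf_{j_0}$ is invariant under every loop flip. For the L-shaped loop both factors change sign, and no cell loop encloses $D$. The product is odd under each sublattice flip. Lemma 3(a) therefore makes $\Phi^{f_{j_0},f_{j_0}}$ a positive multiple of $(1-X_A)(1-X_B)$.

The two families of limits thus span the functions even on both sublattices and those odd on both. Together these are all even functions of the ring. By continuity, the $W_{\rho'}$ span this space for small $K_1\ne0$.

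Some minor of the required size is therefore a nonzero Laurent polynomial with integer coefficients. It cannot vanish when $e^{K_1}$ and $e^{K_2}$ are algebraically independent. This proves Lemma 2 and completes the proof of Theorem 1. ∎

## S3. Entropic field and dilute limit

For the clean model, Eq. (4) is the Peierls condition. We use two standard low-temperature consequences [14].

- Every translation-invariant Gibbs state is a mixture of the four pure stripe states.
- In each of these four states, a fixed box is enclosed, within distance $M$, by a nearest-neighbor circuit of sites carrying the perfect stripe pattern. For large $M$, this fails with probability at most $e^{-cM/T}$.

### S3.1 The field of three vacancies

Let $O$ be the factor in (2) that creates the vacancies (5). Let $\mu$ be a pure stripe state and $\tilde\mu$ its reweighting by $O$. Let $G$ be the event that all spins in $[-2,2]^2$ follow the stripe pattern. Then

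$$\mu(O)\,\tilde\mu(G)=\mu(G)\,O(\text{stripes}).$$

The right side is the same for both orientations, by symmetry and the equality of the plaquette energies. Hence $h=\ln\tilde\mu_{\rm ver}(G)-\ln\tilde\mu_{\rm hor}(G)$.

Reweighting changes probabilities by a factor of at most $e^{C/T}$. For a large fixed $M$, the enclosing circuit therefore exists in $\tilde\mu$ except with probability $o(e^{-2\delta/T})$. Conditioning on the outermost such circuit leaves one of finitely many finite systems with stripe boundary conditions. As $T\to0$, its cheapest excitations dominate.

From every occupied site other than $(0,0)$ and $(2,0)$, at least three diagonal rays avoid the vacancies. Flipping a finite set that contains such a site costs at least $3\delta$, by (4). Flipping both exceptional sites costs at least $4\delta$. The two remaining excitations have the following energies.

| Flipped site | Horizontal stripes | Vertical stripes |
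|---|---|---|
| $(0,0)$ | $2\delta$ | $2\delta+4J_1$ |
| $(2,0)$ | $2\delta+2J_1$ | $2\delta+2J_1$ |

The three dummy spins contribute a factor $1/8$ to $\tilde\mu(G)$. Thus

$$8\tilde\mu_{\rm hor}(G)=1-(1+o(1))e^{-2\delta/T},\qquad 8\tilde\mu_{\rm ver}(G)=1-o(e^{-2\delta/T}).$$

This gives the stated formula for $h$.

### S3.2 Collapse of the nematic order

We use the metastate construction of Ref. [2]. Take the Gibbs state of a large square with free boundary conditions and nematic field $\epsilon>0$. Consider the joint law of $\rho$ and this state, viewed from a uniformly random site. Along subsequences, send the volume to infinity, and then send $\epsilon\to0^+$ through points where the free energy is differentiable.

By compactness, we obtain a translation-invariant law of pairs $(\rho,\mu)$, where $\mu$ is a flip-symmetric Gibbs state of $H_\rho$. Convexity gives $\mathbb E\,\mu(\eta_0)=\eta^*$. Let $\kappa_\rho$ be the conditional law of $\mu$ given $\rho$.

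The reweighting (2) carries $\kappa_\rho$ to $\kappa_{\rho'}$. This holds in finite volume. It survives the limits because both the reweighting and the relative $\mathbb P$-weight of a modification are continuous.

Let $\kappa'_\rho$ be obtained by reflecting the construction in $x\leftrightarrow y$. The function

$$F(\rho,\rho')=\int\ln\mu(O_{\rho\rho'})\,(\kappa_\rho-\kappa'_\rho)(d\mu)$$

satisfies the hypotheses of Lemma 1, so it vanishes. We apply this to the creation of (5), and average over those $\rho$ that have no vacancy in $[-3,3]^2$.

Now let $p\to0$ along a subsequence that realizes the limit superior in (6) and along which the law of $\mu$ converges. The limit $\kappa$ is a translation-invariant law on flip-symmetric Gibbs states of the clean model. Its average is a mixture of the four stripe states. By uniqueness of the decomposition into pure states, $\kappa$-almost every state has the form $\lambda\mu_{\rm hor}+(1-\lambda)\mu_{\rm ver}$.

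Reflection sends $\lambda$ to $1-\lambda$. In the limit, the identity $F=0$ becomes

$$\int[\Gamma_\lambda(h)-\Gamma_{1-\lambda}(h)]\,d\kappa=0,\qquad\Gamma_\lambda(h)=\ln(1-\lambda+\lambda e^h).$$

Since $|\Gamma_\lambda'''|\le1/(6\sqrt3)<1/10$, Taylor's theorem gives

$$\left|\Gamma_\lambda(h)-\lambda h-\tfrac12\lambda(1-\lambda)h^2\right|\le|h|^3/60 .$$

The quadratic terms cancel in the integral, and $h\ne0$ by Sec. S3.1. Hence $\left|\int(2\lambda-1)\,d\kappa\right|\le h^2/30$. Along the subsequence, $\eta^*$ converges to $\mu_{\rm hor}(\eta_0)\int(2\lambda-1)\,d\kappa$. As $|\eta_0|\le1$, this proves (6). ∎
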